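\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\dom{\mathrm{dom}}
\newcommand\pf{\mathrm{pf}}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cE{\mathcal E}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\ld{\lambda}
\newcommand\Ld{\Lambda}
\newcommand\ve{\varepsilon}
\newcommand\vph{\varphi}
\newcommand\vp{\varpi}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\pc{\preceq}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Schubert Varieties in Mixed Characteristic and in Equal Characteristic}
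\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Schubert varieties in the Witt vector affine Grassmannian of $\GL_n$, $n\geq 3$, are isomorphic to the perfections of their equal characteristic counterparts.
For every prime $p$, this happens only for minuscule cocharacters and for two further explicit families.
In particular, the two affine Grassmannians are not isomorphic as perfect ind-schemes.
\end{abstract}

\section{Introduction}
\label{introduction}
The Witt vector affine Grassmannian was constructed by Zhu \cite{Zhu}, who used it to prove the geometric Satake equivalence in mixed characteristic.
Bhatt and Scholze \cite{BS} then showed that its Schubert varieties are perfections of projective varieties.
It is the ambient space for the perfect special fibers of local models and of Rapoport-Zink spaces.

Let $k$ be an algebraically closed field of characteristic $p>0$.
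Let $O$ be either the ring $W=W(k)$ of Witt vectors or $k[[t]]$, with uniformizer $\vp=p$ or $t$ respectively.
Set $\Ld=O^n$.
The affine Grassmannian $\Gr$ of $\GL_n$ is a perfect ind-scheme over $k$ whose $k$-points are the $O$-lattices in $\Ld[\frac1\vp]$.
For a dominant cocharacter $\mu=(\mu_1\geq\cdots\geq\mu_n)\in\Z^n$, a lattice is of {\it type} $\mu$ if it equals $\bigoplus_i\vp^{-\mu_i}Ov_i$ for some basis $v_1,\ldots,v_n$ of $\Ld$.
These lattices form a $\GL_n(O)$-orbit $\Gr_\mu$.
Its closure is the Schubert variety
$$\Gr_{\pc\mu}=\bigsqcup_{\ld\pc\mu}\Gr_\ld,$$
where $\pc$ is the dominance order.
We add the superscript $W$ if $O=W$, and the superscript $\flat$ if $O=k[[t]]$.
Thus $\Gr^\flat_{\pc\mu}$ is the perfection of the usual affine Schubert variety.

The varieties $\Gr^W_{\pc\mu}$ and $\Gr^\flat_{\pc\mu}$ have the same cells, the same closure relations and the same local intersection cohomology \cite{Zhu}.
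In some cases they are known to be isomorphic.
This is clear for minuscule $\mu$.
For quasi-minuscule $\mu$ it follows from the description given by Zhu, see \cite[\S2.2 \& Appendix B]{Zhu}.
Ansch\"utz, Gleason, Louren\c{c}o and Richarz \cite[\S3]{AGLR} obtained a similar comparison for the admissible loci of minuscule cocharacters in affine flag varieties, and applied it to local models.
These examples raise the question whether $\Gr^W_{\pc\mu}\cong\Gr^\flat_{\pc\mu}$ for all $\mu$.
A positive answer would transfer the classical theory of singularities of Schubert varieties to mixed characteristic, where it is much harder (cf.\ \cite{CL}).

The difficulty in distinguishing the two varieties is that perfect schemes have many isomorphisms.
For example, $(x:y:z)\mapsto(x+y^{1/p}z^{(p-1)/p}:y:z)$ is an automorphism of the perfect projective plane, and the singularity $xy=z^p$ becomes smooth after perfection.
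So there is no obvious reason for an isomorphism to respect the group actions, or even the orbits.

We answer the question, and for $n\geq3$ we decide it for each $\mu$.
Write $\omega_i=(1^i,0^{n-i})$.

\begin{theo}[See Theorem \ref{main}]
\label{intro main}
Let $n\geq3$ and let $\mu$ be a dominant cocharacter of $\GL_n$.
For every $p$, the three conditions below are equivalent.
\begin{enumerate}[(i)]
\item The $k$-schemes $\Gr^W_{\pc\mu}$ and $\Gr^\flat_{\pc\mu}$ are isomorphic.
\item The $k$-scheme $\Gr^W_{\pc\mu}$ is isomorphic to $\Gr^\flat_{\pc\mu'}$ for some dominant $\mu'\in\Z^n$.
\item Up to adding a multiple of $\omega_n$, the cocharacter $\mu$ is one of
$$0,\qquad\omega_i,\qquad\omega_1+\omega_i,\qquad\omega_i+\omega_{n-1}\qquad(1\le i\le n-1).$$
\end{enumerate}
\end{theo}

No equivariance or other compatibility is imposed in (i) and (ii).
We also deduce that the ind-schemes $\Gr^W$ and $\Gr^\flat$ are not isomorphic (Corollary \ref{ind}).
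The first step of the proof is a rigidity theorem, in which each of the two varieties may be of either characteristic.

\begin{theo}[See Theorem \ref{strata}]
\label{intro strata}
Let $n\geq 3$.
Every isomorphism between two Schubert varieties for $\GL_n$ maps each orbit $\Gr_\ld$ onto an orbit.
\end{theo}

To prove this, we show that the linear subspaces of dimension at least $2$ are detected by the two extremal rays of the cone of surfaces.
The model is Chow's theorem on adjacency in Grassmannians \cite{Chow}, together with the rigidity of extremal Schubert classes \cite{Bryant}.
The same method reduces Theorem \ref{intro main} to the cocharacters $2\omega_2$, $3\omega_1$ and $2\omega_1+\omega_{n-1}$.
In each case the obstruction is the carry in the addition of Witt vectors.
For $2\omega_2$, the open orbit is the perfection of an arithmetic jet space in the sense of Buium \cite{Buium}, and the obstruction is the known failure of Frobenius to lift on a quadric \cite{BTLM}.
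In the other two cases the open orbit has a section over its flag variety, and a finer argument is needed.

In \S\ref{preliminaries} we collect facts on perfect varieties and Witt vectors.
In \S\ref{linear} we study linear subspaces and prove Theorem \ref{intro strata}.
The three cocharacters above are treated in \S\ref{three}.
In \S\ref{comparison} we construct the isomorphisms in the remaining cases and finish the proof.

\section{Preliminaries}
\label{preliminaries}
We use the notation of \S\ref{introduction}, and we assume $n\geq3$ throughout.

\subsection{Perfect Varieties}
By a variety we mean the perfection of a separated $k$-scheme of finite type, which is called a model.
In particular, affine spaces, projective spaces and Grassmannians are understood to be perfect.
A variety has the same topological space and \'etale cohomology as its models.
Morphisms, vector bundles and coherent cohomology classes descend to a sufficiently high Frobenius twist of a model.
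See \cite[Appendix A]{Zhu} and \cite[\S3]{BS}.
We describe closed subvarieties by their $k$-points.
A {\it perfect polynomial} is a finite linear combination of monomials with exponents in $\Z[\frac1p]_{\geq0}$.
We fix a prime $\ell\neq p$, write $H^*(X)=H^*(X,\Q_\ell)$, and ignore Tate twists.

\begin{lemm}
\label{graph}
Let $X$ and $X'$ be projective varieties.
A bijection $X(k)\rightarrow X'(k)$ with closed graph is induced by an isomorphism.
\end{lemm}
\begin{proof}
On models, the two projections from the graph are proper and bijective on $k$-points.
So they are universal homeomorphisms, and become isomorphisms after perfection by \cite[Lemma 3.8]{BS}.
\end{proof}

\begin{lemm}
\label{lift}
Let $X$ be a variety with $H^1(X,\cO_X)=0$, and let $\cL\subset\cO_X^m$ be a line subbundle.
Then every homomorphism $\cL\rightarrow\cO_X^m/\cL$ lifts to $\cL\rightarrow\cO_X^m$.
\end{lemm}
\begin{proof}
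The obstruction lies in $\mathrm{Ext}^1(\cL,\cL)=H^1(X,\cO_X)$.
\end{proof}

\subsection{Schubert Varieties}
\label{Schubert}
Set $V=\Ld/\vp\Ld=k^n$.
Let $\ve_1,\ldots,\ve_n$ be the standard basis of $\Z^n$.
For $\ld\in\Z^n$, let $\ld_\dom$ be its decreasing rearrangement.
Multiplication by $\vp^{-1}$ identifies $\Gr_{\pc\mu}$ with $\Gr_{\pc\mu+\omega_n}$.
Passing to dual lattices identifies $\Gr_{\pc\mu}$ with $\Gr_{\pc\mu^*}$, where $\mu^*=(-\mu_n,\ldots,-\mu_1)$.
We call the latter map {\it duality}.

We need the following facts from \cite[\S1.4]{Zhu} and \cite{BS}.
The Schubert variety $\Gr_{\pc\mu}$ is an irreducible projective variety of dimension $\sum_i i(n-i)(\mu_i-\mu_{i+1})$.
This is less than $n$ only for $\mu=0,\omega_1,\omega_{n-1}$ modulo $\Z\omega_n$, and then $\Gr_{\pc\mu}$ is a single orbit.
The Iwahori orbits pave $\Gr_{\pc\mu}$ by affine spaces.
Each connected component of $\Gr$ has exactly two Iwahori orbits of dimension $2$.
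Hence
\begin{equation}
\label{H4}
\dim H^4(\Gr_{\pc\mu})\le2.
\end{equation}

Reduction modulo $\vp$ gives a morphism $\Gr_\mu\rightarrow\Fl_\mu$ to the variety of flags in $V$ with dimensions $\{i\mid\mu_i>\mu_{i+1}\}$.
It is a composition of torsors under vector bundles.
So it is affine, and $H^*(\Gr_\mu)\cong H^*(\Fl_\mu)$.
In particular, the variety $\Gr_\mu$ determines $\dim\Fl_\mu$.
In equal characteristic this morphism has a section, given by the $\GL_n(k)$-orbit of $t^{-\mu}\Ld$.
The orbit $\Gr_{r\omega_i}$ parametrizes the direct summands of rank $i$ in $\Ld/\vp^r\Ld$.

\subsection{The Carry on a Quadric}
We write $[a]$ for the Teichm\"uller lift if $O=W$, and set $[a]=a$ if $O=k[[t]]$.
For vectors, $[\cdot]$ is applied to each coordinate.
For Witt vectors we have $[a]+[b]\equiv[a+b]+p[C(a,b)]\pmod{p^2}$, where
$$C(a,b)=-\sum_{j=1}^{p-1}\frac1p\binom pj a^{j/p}b^{(p-j)/p}.$$

Let $m\geq3$.
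Set $Q=\sum_{i=1}^mx_i\xi_i$ and $S=k[x_1,\ldots,x_m,\xi_1,\ldots,\xi_m]/(Q)$.
We define an element $\kappa=\kappa(x,\xi)$ of the perfection $S^\pf$ by
$$\sum_i[x_i][\xi_i]\equiv p[\kappa]\pmod{p^2}.$$
The next lemma is the divided power computation behind Koblitz's example in \cite[\S3]{BO}.

\begin{lemm}
\label{quadric}
The element $\kappa$ does not lie in the ideal $(x_1,\ldots,x_m,\xi_1,\ldots,\xi_m)S^\pf$.
\end{lemm}
\begin{proof}
Put $w_i=x_i\xi_i$, and let $\Delta$ be the reduction modulo $p$ of the integral polynomial $(Q^p-\sum_iw_i^p)/p$.
Then $\kappa^p=-\Delta$.
Let $J$ be the ideal of $k[x,\xi]$ generated by all $x_i^p$ and $\xi_i^p$.
Since $Q^{p-1}\notin J$, the ring $S$ is $F$-pure by Fedder's criterion \cite{Fedder}.
Hence $JS^\pf\cap S=JS$.

If the lemma were false, then $\Delta\in JS^\pf$, and so $\Delta\in J+(Q)$.
Since $Q^p\in J$, we would get $Q^{p-1}\Delta\in J$.
But the monomial $w_1^{p-1}w_2^{p-1}w_3$ is not in $J$, and its coefficient in $Q^{p-1}\Delta$ is $\binom{2p-1}{p}\equiv1\pmod p$.
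\end{proof}

\section{Linear Subspaces}
\label{linear}
In this section $O$ is either $W$ or $k[[t]]$.

\subsection{Two Families of Projective Spaces}
For a lattice $N$, let $U(N)$ be the set of lattices containing $N$ with colength $1$, and let $D(N)$ be the set of lattices contained in $N$ with colength $1$.
Both are projective spaces of dimension $n-1$ in $\Gr$, and duality exchanges the two families.
Two distinct spaces of the same family have at most one common point.
The intersection $U(N)\cap D(N')$ is a line if $N\subset N'$ and $N'/N\cong k^2$.
Otherwise it has at most one point.

\begin{lemm}
\label{neighbors}
Let $N$ be of type $\nu$, and let $Y$ be a finite union of Schubert varieties.
Then $U(N)\cap Y$ and $D(N)\cap Y$ are linear subspaces, possibly empty.
For $1\le b\le n$, we have
\begin{align*}
\dim(U(N)\cap Y)\geq n-b&\iff\Gr_{(\nu+\ve_b)_\dom}\subseteq Y,\\
\dim(D(N)\cap Y)\geq b-1&\iff\Gr_{(\nu-\ve_b)_\dom}\subseteq Y.
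\end{align*}
\end{lemm}
\begin{proof}
Write $N=\bigoplus\vp^{-\nu_i}Ov_i$ for a basis $(v_i)$ of $\Ld$.
A point of $U(N)$ has the form $M=N+O\sum_i[a_i]\vp^{-\nu_i-1}v_i$.
Let $b$ be the least index with $a_b\neq0$.
Replacing $v_b$ by $\sum_{i\geq b}[a_i]\vp^{\nu_b-\nu_i}v_i$, we see that $M$ has type $(\nu+\ve_b)_\dom$.
The points with a given $b$ are dense in the linear subspace $a_1=\cdots=a_{b-1}=0$.
Since $Y$ is closed, the assertions on $U(N)$ follow.
Those on $D(N)$ follow by duality.
\end{proof}

\begin{lemm}
\label{planes}
If $Y=\Gr_{\pc\mu}$ has dimension at least $n$, then $Y$ contains a plane lying in some $U(N)$ and a plane lying in some $D(N')$.
\end{lemm}
\begin{proof}
We may assume that $i=\sum_j\mu_j$ satisfies $0\le i\le n-1$.
If $2\le i\le n-2$, then the Grassmannian $\Gr_{\omega_i}\subseteq Y$ contains planes of both kinds.
If $i=0$, then $\ve_1-\ve_n\pc\mu$, and we take $N$ of type $-\ve_n$ and $N'$ of type $\ve_1$.
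If $i=1$, then $\omega_2-\ve_n\pc\mu$ because $\mu\neq\omega_1$, and we take $N=\Ld$ and $N'$ of type $\omega_2$.
The case $i=n-1$ is dual to this one.
\end{proof}

\subsection{The Cone of Surfaces}
Let $Y=\Gr_{\pc\mu}$.
By a {\it surface} in $Y$ we mean an irreducible closed subvariety $Z$ of dimension $2$.
Fix an ample class $\eta$ on $Y$.
The space $H^4(Z)$ is spanned by $\eta^2|_Z\neq 0$, so we can define a linear form $r_Z$ on $H^4(Y)$ by
$$\alpha|_Z=r_Z(\alpha)\,\eta^2|_Z.$$
A different choice of $\eta$ multiplies $r_Z$ by a positive rational number.

\begin{prop}
\label{class}
There exists $\delta\in H^4(Y)$ such that $r_Z(\delta)\in\Q_{\geq0}$ for every surface $Z\subseteq Y$, and $r_Z(\delta)=0$ if and only if $Z\subseteq D(N)$ for some $N$.
\end{prop}
\begin{proof}
Choose $c$ so that $\vp^c\Ld\subsetneq M\subseteq\vp^{-c}\Ld$ for all $M\in Y$.
Set $A=\vp^{-c}\Ld/\vp^c\Ld$ and $\bar M=M/\vp^c\Ld$.
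Let $m$ be the common length of the modules $\bar M$.
The coefficients of the expansions $\sum_j\vp^j[a_j]$ identify $A$ with an affine space, on which multiplication by $[a]$ is the usual scaling.
So $\PP(A)=(A\setminus\{0\})/\mathbb G_m$ is a projective space.
Using a basis of $\Ld$ adapted to $M$, we see that the closed subvariety $\PP(\bar M)\subseteq\PP(A)$ is isomorphic to $\PP^{m-1}$.

Let $I\subseteq Y\times\PP(A)$ be the closed subvariety with fibers $\PP(\bar M)$, and let $h\in H^2(I)$ be the pullback of the hyperplane class.
By proper base change and the Leray-Hirsch theorem, $H^*(I)$ is free over $H^*(Y)$ with basis $1,h,\ldots,h^{m-1}$.
Let $\delta$ be the coefficient of $h^{m-1}$ in the expansion of $h^{m+1}$.

Let $Z$ be a surface.
Its preimage $I_Z\subseteq I$ is irreducible of dimension $m+1$, and $h^{m+1}=\delta h^{m-1}$ on $I_Z$.
Hence
$$r_Z(\delta)=\frac{(h^{m+1}\cdot I_Z)}{(\eta^2h^{m-1}\cdot I_Z)},$$
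where the intersection numbers are computed on a model.
The denominator is positive.
The numerator is non-negative, and it vanishes if and only if the irreducible variety $\Sigma=\bigcup_{M\in Z}\bar M\subseteq A$ has dimension at most $m+1$.
This certainly holds if $Z\subseteq D(N)$.

Conversely, suppose that $\dim\Sigma\le m+1$.
The variety $\hat I=\{(M,a)\mid M\in Z,\ a\in\bar M\}$ has dimension $m+2$.
So $\hat I\times_\Sigma\hat I$ has an irreducible component of dimension at least $m+3$.
Consider its projection to $Z\times Z$.
The part over the diagonal has dimension at most $m+2$.
The fiber over $(M,M')$ with $M\neq M'$ lies in $\bar M\cap\bar M'$, which has dimension at most $m-1$.
Therefore the component dominates $Z\times Z$, and $M\cap M'$ has colength $1$ in $M$ for general $(M,M')$.
Having colength at most $1$ is a closed condition, so the same holds for all $M\neq M'$ in $Z$.

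Fix $M_1\neq M_2$ in $Z$, and let $M\in Z$ be a third point.
If $M\cap M_1=M\cap M_2$, then $M\supset M_1\cap M_2$.
Otherwise $M=(M\cap M_1)+(M\cap M_2)\subset M_1+M_2$.
By irreducibility, $Z$ lies in $U(M_1\cap M_2)$ or in $D(M_1+M_2)$.
In the first case, two distinct members of $Z$ intersect exactly in $M_1\cap M_2$.
Then $\hat I\rightarrow\Sigma$ is generically injective and $\dim\Sigma=m+2$, contrary to our assumption.
\end{proof}

\begin{defi}
An isomorphism $\vph\colon Y\rightarrow Y'$ of Schubert varieties is {\it oriented} if, for every surface $Z\subseteq Y$, the surface $Z$ lies in some $U(N)$ (resp.\ $D(N)$) if and only if $\vph(Z)$ lies in some $U(N')$ (resp.\ $D(N')$).
\end{defi}

Here and below, $Y$ and $Y'$ may be defined by different rings $O$.

\begin{coro}
\label{oriented}
Let $\vph\colon Y\rightarrow Y'$ be an isomorphism of Schubert varieties of dimension at least $n$.
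Then either $\vph$ or its composition with duality is oriented.
\end{coro}
\begin{proof}
Let $\delta$ be as in Proposition \ref{class}.
By duality, there is a class $\delta^*$ with the same property for the spaces $U(N)$.
Let $P_U\subseteq U(N)$ and $P_D\subseteq D(N')$ be planes in $Y$ as in Lemma \ref{planes}.
No surface lies in spaces of both families, so
$$r_{P_U}(\delta)>0=r_{P_U}(\delta^*),\qquad r_{P_D}(\delta^*)>0=r_{P_D}(\delta).$$
By \eqref{H4}, the classes $\delta,\delta^*$ form a basis of $H^4(Y)$.
Thus the cone spanned over $\Q_{\geq0}$ by all $r_Z$ is $\Q_{\geq0}r_{P_U}\oplus\Q_{\geq0}r_{P_D}$.
A surface gives the first (resp.\ second) extremal ray if and only if it lies in a space of the first (resp.\ second) family.
The cone depends only on the variety $Y$, so $\vph$ either preserves or exchanges the two rays.
\end{proof}

\subsection{Rigidity of the Stratification}
For $Y=\Gr_{\pc\mu}$ and $1\le b\le n-2$, set
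$$Y_b=\{N\mid\dim(U(N)\cap Y)\geq n-b\},\qquad Y^b=\{N\mid\dim(D(N)\cap Y)\geq n-b\}.$$
These sets are bounded and $\GL_n(O)$-stable, and they are closed by semicontinuity of fiber dimension.
So they are finite unions of Schubert varieties.

\begin{prop}
\label{induced}
An oriented isomorphism $\vph\colon Y\rightarrow Y'$ induces isomorphisms $\vph_b\colon Y_b\rightarrow Y'_b$ and $\vph^b\colon Y^b\rightarrow Y'^b$ such that
$$\vph(U(N)\cap Y)=U(\vph_b(N))\cap Y',\qquad\vph(D(N)\cap Y)=D(\vph^b(N))\cap Y'.$$
In particular, $\vph_b(D(M)\cap Y_b)=D(\vph(M))\cap Y'_b$ for all $M\in Y$.
\end{prop}
\begin{proof}
Let $N\in Y_b$.
Then $U(N)\cap Y$ is a projective space of dimension at least $2$.
Each plane in it is mapped into a unique $U(N')$.
Two planes meeting in a line give the same $N'$, and any two planes are joined by a chain of such pairs.
So $\vph(U(N)\cap Y)\subseteq U(N')$, and we set $\vph_b(N)=N'$.
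Applying the same argument to $\vph^{-1}$, we obtain the stated equality and the bijectivity of $\vph_b$.
The graph of $\vph_b$ is defined in $Y_b\times Y'_b$ by the closed condition
$$\dim\bigl(\vph(U(N)\cap Y)\cap U(N')\bigr)\geq2.$$
So $\vph_b$ is an isomorphism by Lemma \ref{graph}.
The construction of $\vph^b$ is dual.
The last assertion holds because $N\in D(M)$ is equivalent to $M\in U(N)$.
\end{proof}

\begin{theo}
\label{strata}
Every isomorphism $\vph\colon Y\rightarrow Y'$ of Schubert varieties maps each orbit onto an orbit.
\end{theo}
\begin{proof}
Let $Y=\Gr_{\pc\mu}$.
The irreducible components of $Y\setminus\Gr_\mu$ are Schubert varieties.
So, by induction on the dimension, it suffices to show that $\vph$ maps the open orbit onto the open orbit.
We may assume that $\dim Y\geq n$ and that $\vph$ is oriented.

For $b\le n-2$ and $b<c\le n$, consider the closed set
$$B_{b,c}=\{M\in Y\mid\dim(D(M)\cap Y_b)\geq c-1\}.$$
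By Proposition \ref{induced}, $\vph$ maps it onto the corresponding subset of $Y'$.
By Lemma \ref{neighbors}, a lattice in $Y$ of type $\ld$ lies in $B_{b,c}$ if and only if
$$\bigl((\ld-\ve_c)_\dom+\ve_b\bigr)_\dom\pc\mu.$$
This fails for $\ld=\mu$.
Indeed $(\mu-\ve_c)_\dom=\mu-\ve_{c'}$ for some $c'\geq c>b$, so the sum of the first $b$ entries is too large.
On the other hand, it holds if $\ld=\mu-\ve_b+\ve_c$ is dominant, because then $\mu-\ve_b$ is dominant.

Every dominant $\ld\prec\mu$ lies below a dominant cocharacter $\mu-\ve_b+\ve_c$ with $b<c$, by the description of covers in the dominance order \cite{Brylawski}.
Either $b\le n-2$, or $(b,c)=(n-1,n)$, which becomes $(1,2)$ under duality.
Hence $Y\setminus\Gr_\mu$ is the union of the sets $B_{b,c}$ and their dual versions.
The same holds for $Y'$, and the theorem follows.
\end{proof}

We will also use the following lemma and its dual, which concerns $Y^1$, the spaces $D(N)$ and the cocharacter $\mu+\ve_n$.

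\begin{lemm}
\label{full}
Let $Y=\Gr_{\pc\mu}$ and $M\in\Gr_\mu$.
If $\mu_1=\mu_2$, then there is no $N$ with $M\in U(N)\subseteq Y$.
If $\mu_1>\mu_2$, then there is exactly one such $N$, and $Y_1=\Gr_{\pc\mu-\ve_1}$.
\end{lemm}
\begin{proof}
By Lemma \ref{neighbors}, a lattice of type $\nu$ lies in $Y_1$ if and only if $\nu+\ve_1\pc\mu$.
The first entry of $(\mu-\ve_c)_\dom$ is $\mu_1$, unless $c=1$ and $\mu_1>\mu_2$.
Now apply Lemma \ref{neighbors} to $D(M)\cap Y_1$.
\end{proof}

\section{The Three Minimal Cases}
\label{three}
We say that a dominant cocharacter $\mu$ is {\it classical} if $\Gr^W_{\pc\mu}$ is isomorphic to $\Gr^\flat_{\pc\mu'}$ for some dominant $\mu'\in\Z^n$.
This property is unchanged if we replace $\mu$ by $\mu^*$ or by $\mu+\omega_n$.

\subsection{The Schubert Variety for $2\omega_2$}
\begin{prop}
\label{case 22}
If $n\geq4$, then $2\omega_2$ is not classical.
\end{prop}
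\begin{proof}
Let $X$ be the Grassmannian of $2$-dimensional subspaces of $V$, with tautological bundle $\mathcal S$.
The morphism $\pi\colon\Gr^W_{2\omega_2}\rightarrow X$ is the torsor under $\mathcal T=\mathcal Hom(\mathcal S,\cO_X^n/\mathcal S)$ of lifts of $\mathcal S$ modulo $p^2$.

Suppose that $2\omega_2$ is classical.
By Theorem \ref{strata}, we have $\Gr^W_{2\omega_2}\cong\Gr^\flat_{\mu'}$.
By \S\ref{Schubert}, this variety contains a projective subvariety $Z\cong\Fl_{\mu'}$ with $\dim Z=\dim X$.
Since $\pi$ is affine, $Z\rightarrow X$ has finite fibers, and so it is surjective.
The class of $\pi$ in $H^1(X,\mathcal T)$ vanishes after pullback to $Z$.

We descend the class and this vanishing to a finite surjective morphism $g\colon Z_0\rightarrow X_0$ of integral models, where $X_0$ is an ordinary Grassmannian.
Now $X_0$ is globally $F$-regular \cite{LRT}, and hence a splinter (see \cite[\S8]{Bhatt}).
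This means that $\cO_{X_0}\rightarrow g_*\cO_{Z_0}$ splits for every such $g$.
So $g^*$ is injective on the cohomology of any vector bundle.
Therefore the class is zero, and $\pi$ has a section.

Restrict this section to the subspaces of $k^4\subseteq V$, and project their lifts to the first four coordinates.
We obtain a section for $n=4$.
In Pl\"ucker coordinates, up to signs, $X$ is then the quadric $\sum_{i=1}^3x_i\xi_i=0$ in $\PP^5$.
The section lifts the tautological line $\cL\subset\cO_X^6$ to an isotropic line modulo $p^2$.
This lift differs from the Teichm\"uller lift by a homomorphism $\cL\rightarrow\cO_X^6/\cL$.
By Lemma \ref{lift}, it is generated by the vector with coordinates $[x_i]+p[f_i]$ and $[\xi_i]+p[f_i']$ for some $f_i,f_i'\in S^\pf$ of degree $1$.
Isotropy says that
$$\kappa+\sum_{i=1}^3(\xi_if_i+x_if'_i)=0,$$
which contradicts Lemma \ref{quadric}.
\end{proof}

\subsection{Normalization of an Isomorphism}
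\label{normalization}
In the rest of this section, $\mu$ is $(3,0,\ldots,0)$ or $(2,0,\ldots,0,-1)$.
We call these the first and the second case.
For vectors $x_0,x_1,x_2\in V$ with $x_0\neq0$, put
$$x=[x_0]+\vp[x_1]+\vp^2[x_2]\in\Ld.$$
The points of $\Gr_{r\omega_1}$, $r\le3$, are the lattices $\Ld+\vp^{-r}Ox$.
For $r=2$, we denote this point by $(x_0,x_1)$.
The pair is determined up to a common scalar and up to $x_1\mapsto x_1+ax_0$.
This identifies both $\Gr^W_{2\omega_1}$ and $\Gr^\flat_{2\omega_1}$ with the vector bundle $\mathcal Hom(\cL,\cO^n/\cL)$ over $\PP(V)=\Gr_{\omega_1}$.
The closure of the fiber over $N\in\Gr_{\omega_1}$ is $U(N)$, and its hyperplane at infinity is $U(N)\cap\Gr_{\omega_2}$.

For a hyperplane $H\subset V$, let $\Ld_H$ be its preimage in $\Ld$.
In the second case, the points of $\Gr_\mu$ are the lattices $\Ld_H+\vp^{-2}Ox$ with $x_0\in H$.
In both cases, we have a morphism
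$$q\colon\Gr_\mu\rightarrow\Gr_{2\omega_1}$$
which remembers $(x_0,x_1)$.
By Lemma \ref{full}, $q(M)$ is the unique lattice $N$ such that $U(N)$ (in the first case) or $D(N)$ (in the second case) contains $M$ and lies in $\Gr_{\pc\mu}$.

\begin{lemm}
\label{normal form}
Suppose that $\mu$ is classical.
Then there exist an isomorphism $\vph\colon\Gr^\flat_\mu\rightarrow\Gr^W_\mu$ and a map $f\colon V\rightarrow V$, given by perfect polynomials homogeneous of degree $1$, such that $\vph$ lies over
$$(x_0,x_1)\mapsto(x_0,x_1+f(x_0)).$$
In the second case, $\vph$ also preserves the hyperplane $H$.
\end{lemm}
\begin{proof}
By Corollary \ref{oriented}, there is an oriented isomorphism $\vph\colon\Gr^\flat_{\pc\mu'}\rightarrow\Gr^W_{\pc\mu}$.
By Theorem \ref{strata} and Lemma \ref{full}, we have $\mu'_1>\mu'_2$, and $\mu'_{n-1}>\mu'_n$ holds exactly in the second case.
Set $(\psi,\nu)=(\vph_1,\mu'-\ve_1)$ in the first case, and $(\psi,\nu)=(\vph^1,\mu'+\ve_n)$ in the second.
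Then $\psi$ is an isomorphism $\Gr^\flat_{\pc\nu}\rightarrow\Gr^W_{\pc2\omega_1}$.
Its open orbits correspond, so $\dim\Fl_\nu=n-1$.
Comparing dimensions, $\nu$ is $2\omega_1$ or $2\omega_{n-1}$ modulo $\Z\omega_n$.
The conditions on $\mu'$ exclude the latter.
Thus we may assume that $\mu'=\mu$ and $\nu=2\omega_1$.
We then have $q\circ\vph=\psi\circ q$.

By Corollary \ref{oriented} and Lemma \ref{full}, $\psi$ is oriented.
So it induces an automorphism $\psi_1$ of $\PP(V)$.
The lines in $\PP(V)$ are the sets $D(M)\cap\Gr_{\omega_1}$ with $M\in\Gr_{\omega_2}$.
Hence $\psi_1$ is a collineation.
By the fundamental theorem of projective geometry, it is semilinear for an automorphism $\sigma$ of $k$.
Since $\psi_1$ is a morphism, $\sigma$ is given by a perfect polynomial, so it is an integral power of Frobenius.
Both $\GL_n(k)$ and the Frobenius on coefficients act on $\Gr^\flat$ by $k$-automorphisms which preserve types and inclusions.
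Composing $\vph$ with these, we may assume that $\psi_1$ is the identity.
Then $\psi$ is the identity on $\Gr_{\omega_2}$, and it maps $U(N)$ to $U(N)$ for each $N\in\Gr_{\omega_1}$.

We claim that $\psi$ is a collineation on $U(N)$.
In the first case, every line in $U(N)$ is $U(N)\cap D(M)$ for some $M\in\Gr^\flat_{\pc\mu}$.
By Proposition \ref{induced}, its image is $U(N)\cap D(\vph(M))$, which is again a line.

In the second case, for $N'\in\Gr_{\pc\mu-\ve_1}$, consider
\begin{align*}
\Pi(N')&=\{N''\in U(N)\mid U(N')\cap D(N'')\text{ is a line}\}\\
&=\{N''\in U(N)\mid N'\subset N''\subset\vp^{-1}N'\}.
\end{align*}
The first description shows that $\psi(\Pi(N'))=\Pi(\vph_1(N'))$.
The second shows that $\Pi(N')$ is a linear subspace of $U(N)$.
Let $M=\Ld_H+\vp^{-2}Ox$ and $N=\Ld+\vp^{-1}Ox$.
The unique $N'$ with $M\in U(N')\subseteq\Gr_{\pc\mu}$ is $\Ld_H+\vp^{-1}Ox$.
For this lattice, $\Pi(N')$ is the closure of the affine hyperplane $x_1+H/kx_0$.
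Every hyperplane other than the one at infinity arises in this way.
So $\psi$ maps hyperplanes to hyperplanes, which proves the claim.
Moreover, $H$ is determined by the part of $\Pi(N')$ at infinity, where $\psi$ is the identity.
Hence $\vph$ preserves $H$.

A collineation of $\PP^{n-1}$ which fixes the hyperplane at infinity pointwise has the form $x_1\mapsto cx_1+f$.
As $N$ varies, $c$ is an invertible function on $\PP(V)$, and so it is constant.
Composing $\vph$ with a substitution $t\mapsto\gamma t$, we may assume that $c=1$.
Finally, $f$ is a global section of $\mathcal Hom(\cL,\cO^n/\cL)$, and we lift it by Lemma \ref{lift}.
\end{proof}

\subsection{The Schubert Variety for $3\omega_1$}
\begin{prop}
\label{case 3}
The cocharacter $3\omega_1$ is not classical.
\end{prop}
\begin{proof}
Suppose otherwise, and let $\vph$ and $f$ be as in Lemma \ref{normal form}.
If $p=2$, we replace $(\vph,f)$ by $(\vph^{-1},-f)$.
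Let $(O,\vp)$ belong to the source and $(O',\vp')$ to the target.
Thus $O=k[[t]]$ if $p$ is odd, and $O=W$ if $p=2$.

The image under $\vph$ of the point defined by $x$ is represented by
$$[x_0]+\vp'[y]+\vp'^2[g(x)],\qquad y=x_1+f(x_0),$$
for a unique $g(x)\in V/kx_0$.
Since $n\geq3$, the variety $(V\setminus\{0\})\times V^2$ has $H^1(\cO)=0$, and its functions are the perfect polynomials.
So by Lemma \ref{lift}, we may regard $g$ as a vector $(g_1,\ldots,g_n)$ of perfect polynomials in the coordinates $x_{j,i}$ of the vectors $x_j$.

Let $E$ be the group of units $v=1+\vp[v_1]+\vp^2[v_2]$ in $O/\vp^3$.
The vectors $x$ and $vx$ define the same point, and $(vx)_1=x_1+v_1x_0$.
Multiplying the representative above by $1+\vp'[v_1]$, we obtain
\begin{equation}
\label{cocycle}
g(vx)-g(x)\equiv
\begin{cases}
v_1y+C(y,v_1x_0)&(p\text{ odd})\\
v_1y&(p=2)
\end{cases}
\pmod{kx_0},
\end{equation}
where $C$ is applied to each coordinate.
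This congruence is the vanishing of a wedge product with $x_0$, so we may pass to homogeneous components in it.

Suppose that $p$ is odd.
Give $x_{j,i}$ and $v_j$ the weight $j$.
The substitution $x\mapsto vx$ preserves weights because $O=k[[t]]$.
The component of weight $1$ on the right-hand side of \eqref{cocycle} is $v_1f(x_0)+C(x_1,v_1x_0)$.
We replace $g$ by its component of weight $1$, and the right-hand side by this expression.

Now, for any $p$, give $x_{j,i}$ the multidegree $\ve_i$ and $v_j$ the multidegree $0$.
The substitution $x\mapsto vx$ preserves multidegrees, because it commutes with multiplication by diagonal matrices of Teichm\"uller lifts.
We keep only the component of multidegree $\ve_i$ in the $i$-th coordinate of \eqref{cocycle}.
All exponents are non-negative, so this component depends only on $v$ and on the $i$-th coordinate of $x$.
For $f_i$, it is a constant multiple of $x_{0,i}$.
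Take $x=(u,1,\ldots,1)$ with $u\in E$, and compare the first two coordinates.
We obtain functions $G,\gamma\colon E\rightarrow k$ such that
\begin{equation}
\label{coboundary}
G(vu)-G(u)-\gamma(v)=
\begin{cases}
C(u_1,v_1)&(p\text{ odd})\\
u_1v_1&(p=2)
\end{cases}
\qquad(u,v\in E).
\end{equation}

Set $v=1+t$ if $p$ is odd, and $v=-1$ if $p=2$.
In both cases, $v_1=1$ and $v^p=1$ in $E$.
Sum \eqref{coboundary} over $u=1,v,\ldots,v^{p-1}$.
The left-hand side is $0$.
For $p=2$, the right-hand side is $1$.
For odd $p$, it is $\sum_{j\in\mathbb F_p}C(j,1)$, which is also $1$ because $\sum_{j\in\mathbb F_p}([j]+[1]-[j+1])=p$.
This is a contradiction.
\end{proof}

\subsection{The Schubert Variety for $2\omega_1+\omega_{n-1}$}
\begin{prop}
\label{case 21}
The cocharacter $2\omega_1+\omega_{n-1}$ is not classical.
\end{prop}
\begin{proof}
We work with $\mu=(2,0,\ldots,0,-1)$.
Write $H=\ker\xi$ with $\xi\in V^*\setminus\{0\}$ and $\la\xi,x_0\ra=0$.
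Define $r,s\in k$ by
$$\la[\xi],x\ra\equiv\vp[r]+\vp^2[s]\pmod{\vp^3}.$$
We have $r=\la\xi,x_1\ra$ if $O=k[[t]]$, and $r=\la\xi,x_1\ra+\kappa(x_0,\xi)$ if $O=W$.
The function $s$ is the sum of $\la\xi,x_2\ra$ and a function of $(x_0,\xi,x_1)$.
So for fixed $(x_0,\xi,x_1)$, it is a coordinate on the affine line formed by the lattices $\Ld_H+\vp^{-2}Ox$.
The lattice is unchanged if we scale $(x_0,x_1,s)$, or if we scale $(\xi,s)$.
Multiplying $x$ by $1+\vp[a]$, we see that it is also unchanged under
\begin{equation}
\label{shift}
(x_0,\xi,x_1,s)\mapsto(x_0,\xi,x_1+ax_0,s+ar).
\end{equation}

Suppose that $\mu$ is classical.
The isomorphism of Lemma \ref{normal form} takes the form
$$(x_0,\xi,x_1,s)\mapsto(x_0,\xi,x_1+f(x_0),g(x_0,\xi,x_1,s)),$$
where the function $g$ is homogeneous of degree $1$ for both scalings.
The cone $\la\xi,x_0\ra=0$ is normal, and the loci $x_0=0$ and $\xi=0$ have codimension $n-1\geq2$ in it.
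So $g$ belongs to the perfection of $S[x_1,s]$, where $S$ is the ring of Lemma \ref{quadric} with $m=n$.

For each $(x_0,\xi,x_1)$, the map $s\mapsto g$ is bijective.
An injective perfect polynomial in one variable has the form $\alpha s^{p^e}+\beta$ with $e\in\Z$.
Looking at a general point, we see that $g=\alpha s^{p^e}+\beta$ for functions $\alpha,\beta$ of $(x_0,\xi,x_1)$.
The function $\alpha$ vanishes nowhere, so it is a unit in the perfection of $S[x_1]$, and hence a constant.
By homogeneity, $e=0$.
Compatibility with \eqref{shift} now reads
$$\beta(x_0,\xi,x_1+ax_0)-\beta(x_0,\xi,x_1)=(1-\alpha)\,a\la\xi,x_1\ra+a\,\theta(x_0,\xi),$$
where $\theta(x_0,\xi)=\la\xi,f(x_0)\ra+\kappa(x_0,\xi)$.

Let $\beta_1$ be the component of $\beta$ of degree $1$ in $x_1$.
By homogeneity, it does not depend on $x_0$.
The terms of total degree $1$ in $(x_1,a)$ give
$$\beta_1(\xi,x_1+ax_0)-\beta_1(\xi,x_1)=a\,\theta(x_0,\xi).$$
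It follows that $\theta(\cdot,\xi)$ is additive and homogeneous of degree $1$ on $\ker\xi$.
So it is a linear form on $\ker\xi$, that is, an element of $V^*/k\xi$.
By Lemma \ref{lift} for $\PP(V^*)$, we have $\theta(x_0,\xi)=\la f'(\xi),x_0\ra$ for a vector $f'$ of perfect polynomials.
Then
$$\kappa(x_0,\xi)=\la f'(\xi),x_0\ra-\la\xi,f(x_0)\ra,$$
which contradicts Lemma \ref{quadric}.
\end{proof}

\section{Comparison of the Two Schubert Varieties}
\label{comparison}

\subsection{Isomorphic Cases}
\begin{prop}
\label{positive}
Let $\mu=\omega_1+\omega_i$ with $1\le i\le n-1$.
Then $\Gr^W_{\pc\mu}\cong\Gr^\flat_{\pc\mu}$.
\end{prop}
\begin{proof}
Let $\cE$ be the vector bundle on $\PP(V)=\Gr_{\omega_1}$ with fiber $\vp^{-1}N/N$ at $N$.
Its subbundle with fiber $\vp^{-1}\Ld/N$ is $\cO^n/\cL$, and the quotient is $\cL$.
The map $x_0\mapsto\vp^{-2}[x_0]$ on $\cL$ splits this extension, because $[\cdot]$ is multiplicative.
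So $\cE\cong\cL\oplus\cO^n/\cL$ for both rings $O$.

Let $\tilde Y$ be the Grassmann bundle of $i$-dimensional subspaces of $\cL\oplus\cO^n/\cL$.
For either ring, it parametrizes the pairs $(N,M)$ with $N\in\Gr_{\omega_1}$, $N\subset M\subset\vp^{-1}N$ and $\dim M/N=i$.
The morphism $(N,M)\mapsto M$ is a surjection onto $\Gr_{\pc\mu}=\Gr_\mu\sqcup\Gr_{\omega_{i+1}}$.
The locus of subspaces of $\cO^n/\cL$ is the variety of flags of dimensions $(1,i+1)$ in $V$, and there the morphism forgets the line.
The complement of this locus maps injectively to $\Gr_\mu$, since there $N=\Ld+\vp M$.

Thus the two morphisms $\tilde Y\rightarrow\Gr^W_{\pc\mu}$ and $\tilde Y\rightarrow\Gr^\flat_{\pc\mu}$ have the same fibers.
The image of $\tilde Y$ in the product is closed, and it is the graph of a bijection.
We conclude by Lemma \ref{graph}.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{lemm}
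\label{heredity}
Let $\mu$ be classical.
Then $\mu-\ve_b$ with $1\le b\le n-2$ and $\mu+\ve_n$ are classical whenever they are dominant.
\end{lemm}
\begin{proof}
By duality, it suffices to treat $\mu-\ve_b$.
Set $Y=\Gr^W_{\pc\mu}$.
If $\dim Y<n$, then $\mu-\ve_b$ can be dominant only if it is central, and the assertion is clear.
Otherwise there is an oriented isomorphism from $Y$ to some $Y'=\Gr^\flat_{\pc\mu'}$.
By Proposition \ref{induced}, each irreducible component of $Y_b$ is isomorphic to a Schubert variety in $\Gr^\flat$.
By Theorem \ref{strata}, the same is true of every Schubert variety contained in $Y_b$.
By Lemma \ref{neighbors}, $\Gr^W_{\pc\mu-\ve_b}$ is one of them.
\end{proof}

\begin{theo}
\label{main}
For a dominant $\mu\in\Z^n$, the conditions (i), (ii) and (iii) of Theorem \ref{intro main} are equivalent.
\end{theo}
\begin{proof}
For $\mu=0$ or $\omega_i$, both Schubert varieties are the same Grassmannian.
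So (iii) implies (i) by Proposition \ref{positive} and duality.
Clearly (i) implies (ii).

Assume (ii), that is, $\mu$ is classical.
Adding a multiple of $\omega_n$, we may write
$$\mu=(\mu_1,\ldots,\mu_{n-2},0,-c),\qquad c\geq0.$$
By repeated use of Lemma \ref{heredity}, every dominant $(\nu_1,\ldots,\nu_{n-2},0,-c')$ with $0\le\nu_i\le\mu_i$ and $0\le c'\le c$ is classical.
By Propositions \ref{case 22}, \ref{case 3} and \ref{case 21} and duality, none of
\begin{gather*}
(2,2,0,\ldots,0)\ \ (n\geq4),\qquad(3,0,\ldots,0),\qquad(0,\ldots,0,-3),\\
(2,0,\ldots,0,-1),\qquad(1,0,\ldots,0,-2)
\end{gather*}
is classical.
Hence $\mu_1+c\le2$ and $\mu_2\le1$.
We now read off $\mu$ modulo $\Z\omega_n$.
If $c=0$, then $\mu$ is $0$, $\omega_i$ or $\omega_1+\omega_i$.
If $c=1$, then $\mu$ is $\omega_{n-1}$ or $\omega_i+\omega_{n-1}$.
If $c=2$, then $\mu$ is $2\omega_{n-1}$.
This proves (iii).
\end{proof}

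\begin{coro}
\label{ind}
The ind-schemes $\Gr^W$ and $\Gr^\flat$ are not isomorphic over $k$.
\end{coro}
\begin{proof}
Suppose that $\Phi\colon\Gr^\flat\rightarrow\Gr^W$ is an isomorphism.
After a translation, $\Phi$ maps $\Ld$ to $\Ld$, and we restrict it to the connected components of these points.
Both $\Phi$ and $\Phi^{-1}$ map every Schubert variety into a Schubert variety.
For an inclusion of Schubert varieties of dimension at least $n$, restriction on $H^4$ is bijective and identifies the cones in the proof of Corollary \ref{oriented}.
So that proof applies to $\Phi$.
As in Proposition \ref{induced}, after composing with duality if necessary, $\Phi$ induces a bijection between the spaces $U(N)$ on the two sides.

A lattice lies on a common $U(N)$ with $\Ld$ if and only if it belongs to $\Gr_{\pc\ve_1-\ve_n}$.
The lattices reached from $\Ld$ in two such steps form the image of the corresponding convolution morphism, which is $\Gr_{\pc2(\ve_1-\ve_n)}$.
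Hence $2\omega_1+2\omega_{n-1}$ is classical, contrary to Theorem \ref{main}.
\end{proof}

\begin{rema}
For $n=2$ the spaces $U(N)$ and $D(N)$ are lines, so the method of \S\ref{linear} does not apply.
This paper makes no claim about that case, about other reductive groups, or about ramified extensions of $W$.
\end{rema}

\end{document}
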